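\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}

\title[Counting Arrangements with Many Triangles]{Triangle-Maximal Pseudoline Arrangements\\ Are Abundant and Rarely Stretchable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count simple arrangements of $n$ pseudolines with the largest possible number of triangular faces. We prove that whenever the bound $\lfloor n(n-2)/3\rfloor$ is attained for one odd $n_0\ge5$, it is attained by $2^{\Theta(n^2)}$ non-isomorphic arrangements along the whole doubling series $n=2^t(n_0-1)+1$. Up to the constant in the exponent, the extremal arrangements are therefore as numerous as all arrangements. The same order of growth holds for Blanc's bounds, in both the affine and the projective plane, along an infinite series in every residue class modulo~6.

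It follows that only a fraction $2^{-\Theta(n^2)}$ of these extremal arrangements can be drawn with straight lines, even in the series where straight lines are known to attain the bound. The construction is explicit and uses no computer search.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

How many triangular faces can $n$ lines or pseudolines form? Gr\"unbaum~\cite{grunbaum} asked this in the projective plane, and the affine version for lines is the Kobon triangle problem. An arrangement is \emph{simple} if no three of its curves meet. For simple arrangements, Blanc~\cite{blanc} bounded the number $a_3$ of bounded triangles in the affine plane by
\begin{equation}\label{eq:affine}
a_3\le\begin{cases}
\lfloor n(n-2)/3\rfloor, & n\text{ odd},\\
\lfloor n(n-\frac52)/3\rfloor, & n\text{ even},
\end{cases}
\end{equation}
and the number $p_3$ of triangles in the projective plane, for $n\ge4$, by
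\begin{equation}\label{eq:proj}
p_3\le\begin{cases}
\lfloor n(n-2)/3\rfloor, & n\text{ odd},\\
n(n-1)/3, & n\equiv0,4\pmod6,\\
(n(n-1)-5)/3, & n\equiv2\pmod6.
\end{cases}
\end{equation}
We call a simple arrangement \emph{maximal} if it attains the bound that applies to it.

Infinite series of maximal arrangements come from the doubling of Harborth~\cite{harborth} and Roudneff~\cite{roudneff}, which turns $n$ affine pseudolines into $2n-1$. The doubling has been carried out with straight lines for $n=2\cdot2^t+1$~\cite{for}, for $6\cdot2^t+1$ and $14\cdot2^t+1$~\cite{bbl}, and for $18\cdot2^t+1$~\cite{pu26a}. Parpalak and Utkin~\cite{pu26c} recently adapted it to even arrangements with triple points.

Much of the work on the subject aims to list the extremal pseudoline arrangements and then to \emph{stretch} them, that is, to realize them by lines. Enumeration began with Bokowski, Roudneff and Strempel~\cite{brs} and has reached $n=27$, where there are $56\,646$ projective classes~\cite{pu26b}. At small sizes stretching usually succeeds. In~\cite{pu26c} it succeeds for all but two of the optimal arrangements with even $n\le12$, and for 353 of 443 arrangements found with $n=20$. This raises two questions: how fast does the number of maximal arrangements grow, and how many of them are stretchable?

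There are $2^{\Theta(n^2)}$ simple arrangements in all~\cite{knuth,fv}, and only $2^{O(n\log n)}$ stretchable ones~\cite{gp}. The usual lower bounds make quadratically many independent local choices, such as inverting triangles. These choices are not available here: in the most regular maximal arrangements, inverting one triangle turns three others into quadrilaterals. Doubling offers only the choice of a pseudoline at each step, so it gives $2^{O(\log^2n)}$ arrangements from a fixed start. We know of no earlier result on the order of growth.

\subsection{Overview of results}

We answer both questions along every doubling series. If \eqref{eq:affine} is attained for a large odd number $n'$, then for $n=8n'-7$ the number $M(n)$ of non-isomorphic maximal affine arrangements satisfies
\begin{equation}\label{eq:main}
2^{n^2/13000}\le M(n)\le2^{n^2}
\end{equation}
(Theorem~\ref{thm:odd}). This covers all large members of the four straight-line series above, so in these series almost no maximal arrangement is stretchable. Theorem~\ref{thm:all} gives the same estimate in both planes, along a series in each residue class modulo~6.

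Both results follow from Theorem~\ref{thm:family}. It takes an arbitrary simple projective arrangement with an even number $N$ of pseudolines and produces $2^{\Omega(N^2)}$ arrangements of $8N-14$ pseudolines with the same non-triangular black faces.

Section~\ref{sec:rings} describes three successive doublings by means of rings of tangents to concentric circles. Section~\ref{sec:family} cuts a quadratic number of crossings out of the second ring and puts them back in the third. They are put back by small moves, each of which adds three crossings and keeps the black faces triangular. These moves can be paired in quadratically many independent places, with two options at each place. Section~\ref{sec:count} derives the counting results, and Section~\ref{sec:discussion} discusses their limits.

\section{Doubling by rings}\label{sec:rings}

This section puts the known doubling into the form we need. The ring is the dual of B\"or\"oczky's configuration. Rings of this kind underlie the straight-line constructions of~\cite{for,bbl}.

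\subsection{Diagrams}

A \emph{diagram} in a disc or in the projective plane is a finite system of curves, together with a checkerboard coloring of its faces. The curves are closed or have both ends on the boundary of the disc. They have finitely many crossings, all of them transversal double points, and every curve has at least one crossing. A segment of the boundary between consecutive ends counts as a side of its face.

A \emph{defect} is a black face that is not a triangle. Two diagrams have \emph{the same defects} if there is a bijection between their defects that preserves the number of sides. A simple projective arrangement with an even number of pseudolines has two checkerboard colorings, and we call it \emph{colored} when one has been chosen.

\begin{lemma}\label{lem:count}
Suppose that a diagram in the projective plane contains $N$ non-contractible closed curves and has exactly $\binom N2$ crossings. Then it is a simple arrangement of $N$ pseudolines.
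\end{lemma}

\begin{proof}
Two non-contractible closed curves cross an odd number of times. The $N$ curves therefore use up all the crossings, one for each pair. No crossing is left for a self-intersection or for another curve.
\end{proof}

To \emph{split} a black quadrilateral along two opposite sides is to replace these sides by the two diagonals. This adds one crossing and gives two black triangles. No other black face changes. If two curves ran along the replaced sides in the same direction, they exchange their continuations.

\subsection{The ring}

The \emph{ring of size $m\ge5$} consists of $m$ lines and $2m$ rays. The line $X_x$, $x\in\Z_m$, touches the unit circle at the angle $2\pi x/m$. The ray $Z_s$, $s\in\Z_{2m}$, leaves the origin at the angle $\pi(s-\frac12)/m$. \emph{Sector} $s$ lies between $Z_s$ and $Z_{s+1}$. We orient each line counterclockwise, so that its point of tangency divides it into an \emph{incoming} and an \emph{outgoing} branch.

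A point at distance $1/\cos(\pi j/m)$ from the origin has \emph{depth} $j$. The lines meet each ray at the depths $\frac12,\frac32,\ldots$. For $0<j<m/2$, the outgoing branch of $X_x$ crosses the incoming branch of $X_{x+j}$ in sector $2x+j$, at depth $j$. Thus sector $s$ contains one crossing at each depth $j\ge1$ with $j\equiv s\pmod2$. The crossing of $X_x$ and $X_y$ is a vertex of two triangular faces, which we denote by their sides:
\begin{equation}\label{eq:triangles}
X_xX_yZ_{x+y},\qquad X_xX_yZ_{x+y+1}.
\end{equation}
We color these triangles black, along with the parts of the even sectors inside the central $m$-gon. All other faces are white. This is a checkerboard coloring.

Let a diagram in a disc have $2m$ ends, numbered cyclically so that the face between the ends $s$ and $s+1$ is black for even $s$. To \emph{attach the ring} is to place this diagram in a small disc around the origin and continue the end $s$ along $Z_s$. A black face at the boundary is then closed by one side of the $m$-gon. It keeps its number of sides, so no defect is created or changed.

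\subsection{The doubling steps}

\begin{definition}\label{def:core}
A \emph{core of order $k$} is a diagram in a disc with $4k$ ends, numbered cyclically by $\Z_{4k}$, with the following properties.
\begin{enumerate}
\item[(C1)] The face between the ends $s$ and $s+1$ is black exactly when $s$ is even.
\item[(C2)] One odd residue modulo $2k$ is \emph{special}. For $s$ in this residue class, the ends $s$ and $s+1$ are joined to $s+2k$ and $s+1+2k$, respectively. For every other odd $s$, the end $s$ is joined to $s+1+2k$.
\item[(C3)] There are exactly $\binom{2k}2-(k-1)$ crossings.
\end{enumerate}
\end{definition}

Informally, a core is an affine arrangement of $2k$ pseudolines with $k-1$ parallel pairs.

\begin{lemma}[closing a core]\label{lem:close}
Every core of order $k$ extends to a colored arrangement of $2k+2$ pseudolines with the same defects.
\end{lemma}

\begin{proof}
Glue a M\"obius band to the disc, and regard the boundary circle as one more curve. Join antipodal ends by $2k$ disjoint arcs across the band. They cut it into $2k$ quadrilaterals. The $k$ quadrilaterals adjacent to white faces of the core are colored black, and the others white.

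Split the black quadrilateral at the special residue along its two sides on the circle. Split the other $k-1$ along their two joining arcs. By (C2), each arc of the core now closes up after one passage across the band, so it becomes a non-contractible curve. The circle turns into two more such curves. The number of crossings is $\binom{2k}2+4k+1=\binom{2k+2}2$, and Lemma~\ref{lem:count} applies. All black faces in the band are triangles.
\end{proof}

\begin{lemma}[first doubling]\label{lem:first}
Let $\A$ be a colored arrangement of $N\ge6$ pseudolines. Then there are a colored arrangement of $2N-2$ pseudolines and a core of order $N-2$, both with the same defects as $\A$.
\end{lemma}

\begin{proof}
Cut the projective plane along a pseudoline of $\A$. This gives a diagram in a disc with $m=N-1$ arcs, each joining two antipodal ends. Attach the ring of size $m$ and pass to the projective plane, where $Z_s$ and $Z_{s+m}$ form one line. The description \eqref{eq:triangles} continues to hold through infinity, for all $x\ne y$. We obtain $2m$ non-contractible curves with $2\binom m2+m^2=\binom{2m}2$ crossings. This is the required arrangement.

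The lines $X_0$ and $X_1$ divide the projective plane into two digons. Let $W$ be the one that does not contain the unit circle. Starting from their common point, the two lines meet the other pseudolines in the orders
\[
\begin{aligned}
X_0&:\quad Z_2,\ (X_2,Z_3),\ (X_3,Z_4),\ \ldots,\ (X_{m-1},Z_m),\ Z_1,\\
X_1&:\quad Z_2,\ (Z_3,X_2),\ (Z_4,X_3),\ \ldots,\ (Z_m,X_{m-1}),\ Z_1.
\end{aligned}
\]
Hence the interior of $W$ contains exactly $m-2$ crossings, one for each bracketed pair. The black faces in $W$ are triangles \eqref{eq:triangles}, and two of them lie at its corners.

The other digon is a disc with $2m-2$ arcs. The cyclic order of their ends is the first list followed by the second. The faces at its two corners are white, and so are the faces between the two ends in each bracket. This disc is therefore a core of order $m-1=N-2$, in which $Z_1,Z_2$ form the special pair.
\end{proof}

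Now let $\K$ be a core of even order $k\ge4$, and attach the ring of size $2k$. For even $d$ with $2\le d\le k$, let $\K[d]$ be the part of this diagram inside the circle of depth $d-\frac14$. The odd sectors contain no ends of lines. An even sector $s$ contains two: first the outgoing branch of $X_{(s-d)/2}$, and then the incoming branch of $X_{(s+d)/2}$. We give the end on $Z_s$, these two ends, and the end on $Z_{s+1}$ the numbers
\begin{equation}\label{eq:numbering}
2s+2,\quad 2s+3,\quad 2s+4,\quad 2s+5\pmod{8k}.
\end{equation}

\begin{lemma}[further doublings]\label{lem:further}
\leavevmode
\begin{enumerate}
\item[(a)] $\K[d]$ satisfies \textup{(C1)} and has the same defects as $\K$.
\item[(b)] $\K[k]$ is a core of order $2k$.
\item[(c)] For $d<k$, the diagram $\K[d+2]$ has $12k$ more crossings than $\K[d]$. The end $p$ of $\K[d]$ continues to the end $p+4$ of $\K[d+2]$ if $p\equiv3\pmod4$, to $p-4$ if $p\equiv0\pmod4$, and to $p$ otherwise.
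\end{enumerate}
\end{lemma}

\begin{proof}
(a) The black faces at the boundary are corners cut off from the triangles \eqref{eq:triangles} at depth $d$. They lie between the ends $2s+2,2s+3$ and between the ends $2s+4,2s+5$, and each has three sides.

(b) The two ends of $X_x$ lie in the antipodal sectors $2x+k$ and $2x-k$. Their numbers are $4x+2k+3$ and $4x-2k+4$, as (C2) requires. The ends on the rays inherit (C2) from $\K$. The lines of the ring cross each other, except for $k$ parallel pairs, and each of them crosses $2k$ rays. The total number of crossings is
\[
\tbinom{2k}2-(k-1)+\tbinom{2k}2-k+4k^2=\tbinom{4k}2-(2k-1).
\]

(c) There are $2k$ crossings of lines at each of the depths $d$ and $d+1$. Each of the $4k$ branches crosses two more rays. Outgoing branches advance by two sectors, and incoming ones go back by two.
\end{proof}

\section{A large family of arrangements with the same defects}\label{sec:family}

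\begin{theorem}\label{thm:family}
Let $\A$ be a colored arrangement of an even number $N$ of pseudolines, and put $k=N-2$. Let $J$ be a positive integer with $J\equiv1\pmod4$ and $98J<k$. Then at least
\begin{equation}\label{eq:family}
\frac{2^{(J-1)k/2}}{2\,(8k+2)!}
\end{equation}
non-isomorphic simple arrangements of $8k+2$ pseudolines have a coloring with the same defects as $\A$. If one pseudoline of $\A$ borders all its defects, the new arrangements can be chosen with this property as well.
\end{theorem}

Let $\K$ be the core of order $k$ given by Lemma~\ref{lem:first}. By Lemma~\ref{lem:further}, $\K'=\K[k]$ is a core of order $2k$, and $\K''=\K'[2k]$ is a core of order $4k$. We call the rings added in these two steps the \emph{inner} and the \emph{outer} ring. From now on $X_x$ and $Z_s$ belong to the outer ring, whose size is
\[
m=4k\equiv0\pmod8.
\]
We will modify $\K''$ without changing the pairing of its ends, its number of crossings, or its defects. The result is then again a core, and Lemma~\ref{lem:close} turns it into an arrangement.

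The modifications reconnect the curves. We use the word \emph{strand} for a piece of the original line or ray, whichever curve runs along it afterwards. Words in transpositions act from left to right.

\subsection{Two local moves}

The first move is the \emph{switch} at a crossing of two lines in sector $s$. Undo the crossing so that its two black triangles merge into a quadrilateral. Then split this quadrilateral along its sides on $Z_s$ and $Z_{s+1}$. The two lines no longer cross at this point, and the strands $Z_s,Z_{s+1}$ are transposed. The number of crossings does not change.

The second move is the \emph{hexagon move} $H(x,y,s)$. It is defined for integers with $3\le y-x\le m/2-2$ and $s\in\{x+y,\,x+y+2\}$. Its \emph{depth} is $y-x$. By \eqref{eq:triangles}, the ring contains the following black triangle $T$, together with the three black triangles that share a vertex with it:
\[
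\begin{array}{c|c|ccc}
s & T & \multicolumn{3}{c}{\text{neighbors of }T}\\ \hline
x+y & X_xX_yZ_{s+1} & X_{x+1}X_yZ_{s+1} & X_xX_{y+1}Z_{s+1} & X_xX_yZ_s\\
x+y+2 & X_{x+1}X_{y+1}Z_s & X_xX_{y+1}Z_s & X_{x+1}X_yZ_s & X_{x+1}X_{y+1}Z_{s+1}
\end{array}
\]
Invert $T$ by pushing one side across the opposite vertex. The inverted triangle is white, and each neighbor becomes a quadrilateral. The three quadrilaterals have pairs of opposite sides on
\begin{equation}\label{eq:pairs}
(X_x,X_{x+1}),\qquad (X_y,X_{y+1}),\qquad (Z_s,Z_{s+1}),
\end{equation}
respectively. Split them along these sides.

Before the inversion, the two strands of a pair meet the other two sides of $T$ in opposite orders when followed outward. After the inversion they meet them in the same order. So both strands pass through their quadrilateral in the same direction, and the split transposes them. This proves the following lemma.

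\begin{lemma}\label{lem:hexagon}
The move $H(x,y,s)$ adds three crossings and creates no defect. It transposes the outgoing strands $x,x+1$, the incoming strands $y,y+1$, and the strands $Z_s,Z_{s+1}$. It involves only triangles at the four crossings of $X_x,X_{x+1}$ with $X_y,X_{y+1}$, whose depths differ from $y-x$ by at most~$1$.
\end{lemma}

In the dual triangulation, the switch is an edge flip, and the hexagon move replaces four triangles by six around a new vertex. Patch replacements of this kind are familiar as growth operations for fullerenes.

\subsection{Shortening the inner ring}

Replace $\K'=\K[k]$ by $\K[k-2J]$, and attach the outer ring using the numbering \eqref{eq:numbering}. By Lemma~\ref{lem:further}, this creates no defect and removes $12kJ$ crossings. To restore the old connections, the strands $Z_s$ must undergo the permutation
\begin{equation}\label{eq:tau}
\tau(p)=\begin{cases}
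p+4J, & p\equiv3\pmod4,\\
p-4J, & p\equiv0\pmod4,\\
p, & \text{otherwise.}
\end{cases}
\end{equation}
Write $[c]$ for the product of the transpositions $(s,s+1)$ of $\Z_{2m}$ over all $s\equiv c\pmod4$. Put $\zeta_j=-j$ for $1\le j\le3J$, and $\zeta_j=j$ for $3J<j\le6J$.

\begin{lemma}\label{lem:tau}
We have $\tau=[\zeta_1][\zeta_2]\cdots[\zeta_{6J}]$.
\end{lemma}

\begin{proof}
The first $3J$ factors move every point $p\equiv0$ down by $3J$. It passes the other three residue classes in turn, and each of them moves up by $J$. The points that started in class $3$ are now in class $3+J\equiv3J+1\pmod4$. The remaining factors therefore move them up by $3J$, and move all other points down by $J$. Adding the displacements gives \eqref{eq:tau}.
\end{proof}

We realize the first $4J$ factors by switches and the last $2J$ by hexagon moves.

\subsection{The switch zone}

For each depth $j=1,\ldots,4J$, apply the switch at every crossing of that depth in the sectors $s\equiv\zeta_j\pmod4$. Since $\zeta_j\equiv j\pmod2$, these are exactly half of the crossings of depth $j$. Different switches involve different triangles. Followed outward, the strands $Z_s$ undergo $[\zeta_1]\cdots[\zeta_{4J}]$.

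\begin{lemma}\label{lem:switch}
After these switches, the incoming strand $y$ is connected through the switch zone to the outgoing strand $E(y)$, where $E(y)=y-4J$ for even $y$ and $E(y)=y+4J$ for odd $y$.
\end{lemma}

\begin{proof}
Put $D=4J$. Say that a curve is on \emph{level} $j$ when it meets the rays at depth $j-\frac12$. A crossing of depth $j$ exchanges the levels $j$ and $j+1$. At a switched crossing, both curves stay on their levels.

The incoming strand $y$ reaches depth $D$ in sector $2y-D$, where it meets the outgoing strand $y-D$. As $\zeta_D\equiv0\pmod4$, this crossing is switched exactly when $y$ is even. In that case the curve continues along the outgoing strand $y-D$.

If $y$ is odd, the curve enters level $D$. At each depth $j\le D$, one crossing remains in every four sectors. The remaining crossings of depths $j-1$ and $j$ alternate, because their sectors have opposite parities. The curve therefore passes through the levels $D,D-1,\ldots,1$ and then back through the levels $2,\ldots,D$.

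It stays on level~1 for four sectors. On each other level its two stays add up to four sectors. So it leaves level $D$ in sector $2y-D+4D=2(y+D)+D$, along the outgoing strand $y+D$.
\end{proof}

\subsection{The hexagon zone}

The hexagon moves must supply the remaining factors of $\tau$ and at the same time undo $E$. We arrange them in $8J$ steps. Step $t$ has four parameters $a_t,b_t,c_t,e_t$, given in Table~\ref{tab:schedule}. The schedule consists of the head, then the bodies with numbers $\rho=0,\ldots,J-2$, and then the tail, for which $\rho=J-1$. In each body and in the tail we add $2\rho$ to the entries $a$ and $c$, and to all subscripts. The subscripts serve only to check Lemma~\ref{lem:schedule}(c).

\begin{table}[ht]
\centering
\small
\setlength{\tabcolsep}{4pt}
\caption{The schedule. Entries $a,b$ are taken modulo 8, and entries $c$ modulo 16.}
\label{tab:schedule}
\begin{tabular}{c|cccc|cccccccc|cccc}
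\toprule
 & \multicolumn{4}{c|}{head} & \multicolumn{8}{c|}{body} & \multicolumn{4}{c}{tail}\\
\midrule
$a$ & $0_0$&$2_0$&$1_1$&$4_0$ & $3_1$&$2_2$&$6_0$&$5_1$&$7_1$&$6_2$&$4_2$&$3_3$ & $3_1$&$2_2$&$6_0$&$5_1$\\
$b$ & $5_0$&$7_0$&$1_0$&$0_1$ & $6_1$&$3_0$&$2_1$&$7_2$&$4_1$&$1_2$&$0_3$&$5_2$ & $6_1$&$3_0$&$4_1$&$7_2$\\
$c$ & 5&1&2&6 & 9&13&10&14&3&7&4&8 & 9&13&10&14\\
$e$ & 0&0&0&2 & 0&0&2&2&0&0&0&0 & 0&0&0&2\\
\bottomrule
\end{tabular}
\end{table}

Write $\langle u\rangle$ for the product of the transpositions $(x,x+1)$ of $\Z_m$ over all $x\equiv u\pmod8$. Write $\{c\}$ for the product of the transpositions $(s,s+1)$ of $\Z_{2m}$ over all $s\equiv c\pmod{16}$.

\begin{lemma}\label{lem:schedule}
The schedule has the following properties.
\begin{enumerate}
\item[(a)] $c_t\equiv a_t+b_t+e_t\pmod8$ for every $t$.
\item[(b)] $\{c_1\}\cdots\{c_{8J}\}=[\zeta_{4J+1}]\cdots[\zeta_{6J}]$.
\item[(c)] $\langle a_1\rangle\cdots\langle a_{8J}\rangle\,\langle b_{8J}\rangle\cdots\langle b_1\rangle=E^{-1}$.
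\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is read off the table.

(b) Cut the row $c$ into consecutive groups of eight steps, starting from the head. In the group with number $\rho=0,\ldots,J-1$, the entries minus $2\rho$ are $1$ and $5$ in some order, followed by $2,6,9,13,10,14$. The factors for $9,13$ commute with those for $2,6$, so the product of the group is $[2\rho+1][2\rho+2]$. Also $\zeta_{4J+i}\equiv i\pmod4$.

(c) Consider the word with $4J$ \emph{layers}, numbered $j=0,\ldots,4J-1$, where layer $j$ consists of the four factors $\langle u\rangle$ with $u\equiv j\pmod2$. It moves even points up by $4J$ and odd points down by $4J$, so it equals $E^{-1}$. Only $\langle u\rangle$ and $\langle u\pm1\rangle$ fail to commute. We may therefore reorder the factors freely, provided that $\langle u\rangle$ of layer $j$ follows $\langle u\pm1\rangle$ of layer $j-1$.

In row $a$, the subscript is the layer. In row $b$, the subscript $j$ denotes the layer $4J-1-j$. In each of the two rows, no entry is repeated, and every entry $u_j$ with $j>0$ comes after $(u\pm1)_{j-1}$. It suffices to check this for the head followed by one body or by the tail. Indeed, the head and the first body together consist of all entries with subscripts 0 and 1, plus a copy of the head with subscripts raised by 2. In row $a$ the entries of this copy are also raised by 2. The same pattern then repeats.

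Finally, $2(J-1)\equiv0\pmod8$. So row $a$ contains all layers below $2J-1$, the entries $1,3,5$ of layer $2J-1$, and the entry $2$ of layer $2J$. Row $b$ contains all layers above $2J$, the entries $0,4,6$ of layer $2J$, and the entry $7$ of layer $2J-1$. Every factor thus occurs exactly once, and row $a$ followed by the reverse of row $b$ is an allowed order.
\end{proof}

For $t=1,\ldots,8J$, let $d_t$ be the integer with
\begin{equation}\label{eq:depth}
4J+24t-16\le d_t<4J+24t,\qquad d_t\equiv c_t-e_t-2a_t\pmod{16}.
\end{equation}
Step $t$ consists of the $m/8$ moves
\begin{equation}\label{eq:step}
H(x,\ x+d_t,\ 2x+d_t+e_t),\qquad x\in\Z_m,\quad x\equiv a_t\pmod8.
\end{equation}
By Lemma~\ref{lem:schedule}(a), the second argument runs over the class $b_t$ modulo~8. The third runs over the class $c_t$ modulo~16. So step $t$ applies $\langle a_t\rangle$ to the outgoing strands, $\langle b_t\rangle$ to the incoming strands, and $\{c_t\}$ to the strands $Z_s$.

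\subsection{Independent choices}

Let $t$ and $t+1$ be the fourth and fifth steps of a body. By the table,
\[
a_{t+1}=a_t+2,\qquad e_t=2,\qquad e_{t+1}=0.
\]
For each $x\equiv a_t\pmod8$, these two steps contain the moves
\begin{equation}\label{eq:old}
H(x,\,y,\,x+y+2)\quad\text{and}\quad H(x+2,\,y',\,x+y'+2),
\end{equation}
where $y=x+d_t$ and $y'=x+2+d_{t+1}$. We may replace them, respectively, by
\begin{equation}\label{eq:new}
H(x+2,\,y,\,x+y+2)\quad\text{and}\quad H(x,\,y',\,x+y'+2).
\end{equation}
Both are hexagon moves, since the third argument is again the sum of the first two, or that sum plus~2.

The replacement leaves the transpositions of the incoming strands and of the strands $Z_s$ in their steps. On the outgoing strands it only changes the order of $(x,x+1)$ and $(x+2,x+3)$. All transpositions of outgoing strands in these two steps commute, so their product does not change.

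We call each pair consisting of a body and a value of $x$ a \emph{site}. There are
\begin{equation}\label{eq:sites}
(J-1)\,\frac m8=\frac{(J-1)k}2
\end{equation}
sites, and at each of them we choose \eqref{eq:old} or \eqref{eq:new} independently.

For every choice, the moves of step $t$ have depths between $4J+24t-18$ and $4J+24t+1$. Hence the depths of different steps differ by at least 5, and all steps lie beyond the switch zone. The last step has depth less than $196J$, so all moves fit inside $\K''$, because $196J<2k$. Within one step, the first arguments of different moves differ by at least 6. By Lemma~\ref{lem:hexagon}, different moves involve different triangles, and each strand meets the steps in order of depth.

\subsection{Proof of Theorem~\ref{thm:family}}

Fix a choice at every site, and let $\mathcal D$ be the diagram obtained from $\K''$ by all the modifications above. None of them changes the defects or the colors at the boundary.

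\emph{The number of crossings is unchanged.} Shortening the inner ring removes $12kJ$ crossings. The switches add none. There are $8J\cdot m/8=4kJ$ hexagon moves, and each adds three.

\emph{The pairing of the ends is unchanged.} Followed outward, the strands $Z_s$ undergo the permutation $\tau$, by Lemmas~\ref{lem:tau} and~\ref{lem:schedule}(b). The arcs of $\K[k-2J]$ therefore reach the same ends as in $\K''$.

An arc that starts on an incoming strand undergoes, in order, the permutations
\[
B=\langle b_{8J}\rangle\cdots\langle b_1\rangle,\qquad E,\qquad A=\langle a_1\rangle\cdots\langle a_{8J}\rangle.
\]
By Lemma~\ref{lem:schedule}(c), $E=(AB)^{-1}=B^{-1}A^{-1}$. Hence $BEA$ is the identity, and the arc ends on the outgoing strand with the index it started from.

Thus $\mathcal D$ is a core of order $4k$. By Lemma~\ref{lem:close}, it extends to a colored arrangement of $8k+2$ pseudolines with the same defects as $\A$.

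\emph{Different choices give different labeled arrangements.} Label the pseudolines through $\mathcal D$ by their ends, and give fixed labels to the two closing pseudolines. Consider a site, with the notation of \eqref{eq:old}. Let $P,Q$ be the pseudolines that cross at its transposition $(x,x+1)$ of outgoing strands. Let $\mathcal Y$ and $\mathcal Y'$ be the pairs that cross at its transpositions $(y,y+1)$ and $(y',y'+1)$ of incoming strands.

These labels do not depend on the choices, since the choices only reorder commuting transpositions. The pairs $\mathcal Y$ and $\mathcal Y'$ are disjoint. Indeed, between the two steps they occupy the incoming strands $y,y+1$ and $y',y'+1$, and $11\le y'-y\le41$.

Now consider the two black triangles at $P\cap Q$. The third side of one lies on a strand $Z_s$. The third side of the other lies on a member of $\mathcal Y$ under \eqref{eq:old}, and on a member of $\mathcal Y'$ under \eqref{eq:new}. So the labeled black triangles determine the choice at every site.

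An isomorphism class has two colorings and at most $(8k+2)!$ labelings. Together with \eqref{eq:sites}, this gives \eqref{eq:family}.

Finally, suppose that a pseudoline $L$ of $\A$ borders all defects. In Lemma~\ref{lem:first}, cut along a pseudoline other than $L$. Then $L$ becomes a single arc of the innermost disc, which is never altered. The pseudoline that extends this arc borders all defects of the new arrangement. \qed

\section{Counting maximal arrangements}\label{sec:count}

Take the largest admissible $J$ in Theorem~\ref{thm:family}, so that $J=k/98+O(1)$. With $n=8k+O(1)$, the bound \eqref{eq:family} becomes
\begin{equation}\label{eq:exponent}
2^{\,n^2/12544-O(n\log n)}.
\end{equation}
We use two published estimates. There are at most $3^{\binom n2}<2^{n^2}$ simple arrangements of $n$ pseudolines~\cite{knuth}, and only $2^{O(n\log n)}$ of them are stretchable~\cite{gp}.

\begin{theorem}\label{thm:odd}
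Let $n'$ be a sufficiently large odd number for which \eqref{eq:affine} is attained, and let $n=8n'-7$. Then the number $M(n)$ of non-isomorphic maximal affine arrangements of $n$ pseudolines satisfies \eqref{eq:main}, and the fraction of stretchable ones is at most $2^{-n^2/13000}$.

In particular, if \eqref{eq:affine} is attained for one odd $n_0\ge5$, both conclusions hold for $n=2^t(n_0-1)+1$ with all sufficiently large $t$.
\end{theorem}

\begin{proof}
Add the line at infinity to a maximal arrangement of $n'$ pseudolines. By~\cite[Lemmas~2.2 and~2.9]{pu26b}, the result has a coloring in which the bounded black faces are exactly the triangles. So the line at infinity borders all defects. Every edge borders exactly one black face. Counting edges shows that the \emph{excess} $\varepsilon=\sum_F(\operatorname{sides}(F)-3)$, summed over the defects, is 0 or 2.

Theorem~\ref{thm:family} gives \eqref{eq:exponent} arrangements of $n+1$ pseudolines with the same excess, each with a pseudoline $L$ that borders all defects. Such an arrangement has $(n(n+1)-\varepsilon)/3$ black faces, and $n$ of them border $L$. Sending $L$ to infinity leaves
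\[
\frac{n(n+1)-\varepsilon}3-n=\left\lfloor\frac{n(n-2)}3\right\rfloor
\]
bounded black triangles. An affine arrangement determines its projective closure, so the resulting affine arrangements are pairwise non-isomorphic. The estimates for $M(n)$ and for the stretchable fraction follow.

The arrangement of $2N-2$ pseudolines in Lemma~\ref{lem:first} also keeps the defects and a pseudoline bordering all of them, if we cut along another pseudoline. Hence \eqref{eq:affine} is attained for every $n'=2^{t-3}(n_0-1)+1$ with $t\ge3$. This gives the last statement.
\end{proof}

\begin{theorem}\label{thm:all}
Let $N=4\cdot2^t+2$ or $N=24\cdot2^t+2$ with $t$ sufficiently large, and let $n\in\{N-1,N\}$. In each of the affine and projective planes, the number of non-isomorphic maximal arrangements of $n$ pseudolines lies between $2^{n^2/13000}$ and $2^{n^2}$. The fraction of stretchable ones is at most $2^{-n^2/13000}$. These values of $n$ meet every residue class modulo 6 infinitely often.
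\end{theorem}

\begin{proof}
There is a colored arrangement of 6 pseudolines with no defects, and one of 26 pseudolines whose only defect is a pentagon~\cite[Theorem~3 and Section~3]{blanc}. Apply Lemma~\ref{lem:first} $t-3$ times, and then apply Theorem~\ref{thm:family}. We obtain \eqref{eq:exponent} arrangements of $N$ pseudolines, with $N(N-1)/3$ black triangles in the first case and $(N(N-1)-5)/3$ in the second. They attain \eqref{eq:proj}.

In each of them choose an edge $e$, on the pentagon if there is one, and let $L$ be the pseudoline containing $e$. Sending $L$ to infinity gives a maximal affine arrangement of $N-1$ pseudolines, by the count in Theorem~\ref{thm:odd}. Its triangles remain faces in the projective plane, so it also attains \eqref{eq:proj} for $n=N-1$.

Alternatively, draw the line at infinity alongside $L$, crossing $L$ at $e$. It passes through $N$ faces of alternating colors. Of these, $N/2$ are black, and they include the pentagon if there is one. In both cases $\lfloor N(N-\frac52)/3\rfloor$ black triangles remain bounded, which attains \eqref{eq:affine} for $n=N$.

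Each derived arrangement comes from at most $N^2\cdot N!$ of the original ones. Indeed, a deleted pseudoline is determined by a face it passes through and the order in which it crosses the others. This factor is absorbed by the error term in \eqref{eq:exponent}.

The numbers $4\cdot2^t+2$ are alternately $0$ and $4$ modulo 6, and the numbers $24\cdot2^t+2$ are $2$ modulo 6. Subtracting one gives the three odd classes.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{What the results show}

Along the doubling series, maximizing the number of triangles does not make a pseudoline arrangement rigid. The maximal arrangements contain families with quadratically many independent binary choices, and each choice replaces just two moves of bounded size. Nor must a maximal arrangement look like the regular pattern of triangles and hexagons almost everywhere. Each hexagon move turns three white hexagons into pentagons, so our arrangements have $\Omega(n^2)$ pentagonal faces.

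The frequent success of stretching at small sizes~\cite{pu26c} does not persist. For large $n$ in the series of~\cite{for,bbl,pu26a}, lines and pseudolines give the same maximum, yet a maximal pseudoline arrangement chosen uniformly at random is stretchable with probability $2^{-\Theta(n^2)}$. A search for large Kobon arrangements in these series cannot rely on sampling maximal pseudoline arrangements uniformly and then stretching them.

\subsection{Limits and further questions}

We have determined the order of growth only for sizes reached by three doublings. Theorem~\ref{thm:odd} applies to $n\equiv1\pmod{16}$ whenever \eqref{eq:affine} is attained for $(n+7)/8$. The other sizes are not covered, because the schedule needs an outer ring of size divisible by 8. We expect the number of maximal arrangements to be $2^{\Theta(n^2)}$ for all large $n$.

We made no attempt to optimize the constant in \eqref{eq:main}, and we do not know whether $n^{-2}\log_2M(n)$ converges along a doubling series. Finally, our results give no new value of the Kobon number for straight lines. They show how rare straight-line solutions are among the combinatorial ones.

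\begin{thebibliography}{99}

\bibitem{grunbaum}
B.~Gr\"unbaum, \emph{Arrangements and Spreads}, CBMS Regional Conference Series in Mathematics 10, American Mathematical Society, 1972.

\bibitem{blanc}
J.~Blanc, The best polynomial bounds for the number of triangles in a simple arrangement of $n$ pseudo-lines, \emph{Geombinatorics} 21 (2011); arXiv:0801.2845. Numbering follows the arXiv version.

\bibitem{harborth}
H.~Harborth, Some simple arrangements of pseudolines with a maximum number of triangles, \emph{Ann. New York Acad. Sci.} 440 (1985), 31--33.

\bibitem{roudneff}
J.-P.~Roudneff, On the number of triangles in simple arrangements of pseudolines in the real projective plane, \emph{Discrete Math.} 60 (1986), 243--251.

\bibitem{for}
D.~Forge and J.~L.~Ram\'irez Alfons\'in, Straight line arrangements in the real projective plane, \emph{Discrete Comput. Geom.} 20 (1998), 155--161.

\bibitem{bbl}
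N.~Bartholdi, J.~Blanc and S.~Loisel, On simple arrangements of lines and pseudo-lines in $\mathbb P^2$ and $\mathbb R^2$ with the maximum number of triangles, \emph{Contemp. Math.} 453 (2008), 105--116; arXiv:0706.0723.

\bibitem{pu26a}
R.~Parpalak and D.~Utkin, The $18\cdot2^t+1$ triangle-maximal series of straight lines, arXiv:2604.22035 (2026).

\bibitem{pu26c}
R.~Parpalak and D.~Utkin, Non-simple arrangements of lines and pseudolines with many triangles, arXiv:2611.03096 (2026).

\bibitem{brs}
J.~Bokowski, J.-P.~Roudneff and T.-K.~Strempel, Cell decompositions of the projective plane with Petrie polygons of constant length, \emph{Discrete Comput. Geom.} 17 (1997), 377--392.

\bibitem{pu26b}
R.~Parpalak and D.~Utkin, Enumeration and classification of triangle-maximal pseudoline arrangements, arXiv:2607.29236 (2026).

\bibitem{knuth}
D.~E.~Knuth, \emph{Axioms and Hulls}, Lecture Notes in Computer Science 606, Springer, 1992.

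\bibitem{fv}
S.~Felsner and P.~Valtr, Coding and counting arrangements of pseudolines, \emph{Discrete Comput. Geom.} 46 (2011), 405--416.

\bibitem{gp}
J.~E.~Goodman and R.~Pollack, Upper bounds for configurations and polytopes in $\mathbb R^d$, \emph{Discrete Comput. Geom.} 1 (1986), 219--227.

\end{thebibliography}

\end{document}
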